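# An elementary proof of ergodicity and smooth densities for the stochastic Hodgkin–Huxley model

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short, self-contained proof of the theorem of Höpfner, Löcherbach and Thieullen on the Hodgkin–Huxley neuron with periodic Ornstein–Uhlenbeck input. We prove it in its strongest known form: the weak Hörmander condition holds everywhere, and the invariant law is unique, has a smooth density and attracts every starting point exponentially fast. The proof does not use Hörmander's theorem, Malliavin calculus, geometric control theory or numerical computation. The signal need only be bounded and measurable.

## 1. Statement and background

### The model

The state is $X=(V,G,\xi)\in E=\mathbb R\times[0,1]^3\times\mathbb R$. Here $V$ is the voltage, $G=(G^1,G^2,G^3)$ are the gates usually called $n,m,h$, and $\xi$ is the input. Points of $E$ are written $x=(v,g,\zeta)$. Fix $\tau,\gamma,T>0$ and a bounded measurable $T$-periodic signal $S$. The equations are

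$$
\begin{aligned}
dV&=d\xi-F(V,G)\,dt,\\
dG^j&=[\alpha_j(V)(1-G^j)-\beta_j(V)G^j]\,dt,\qquad j=1,2,3,\\
d\xi&=\tau(S(t)-\xi)\,dt+\gamma\sqrt\tau\,dW,
\end{aligned}\tag{1}
$$

where $W$ is a one-dimensional Brownian motion,

$$F(v,g)=36g_1^4(v+12)+120g_2^3g_3(v-120)+0.3(v-10.6),$$

and the rates are the positive real-analytic functions

$$
\begin{aligned}
\alpha_1&=\frac{0.1-0.01v}{e^{1-0.1v}-1},&\alpha_2&=\frac{2.5-0.1v}{e^{2.5-0.1v}-1},&\alpha_3&=0.07e^{-v/20},\\
\beta_1&=0.125e^{-v/80},&\beta_2&=4e^{-v/18},&\beta_3&=\frac1{e^{3-0.1v}+1}.
\end{aligned}
$$

All we use about $F$ is that

$$F(v,g)=\kappa(g)v-f(g),\qquad \kappa,f\text{ polynomials},\qquad \kappa\ge0.3\text{ on }[0,1]^3.\tag{2}$$

Write (1) as

$$dX=b(X)\,dt+\sigma\,(u(t)\,dt+dW),\qquad \sigma=\gamma\sqrt\tau\,(1,0,0,0,1),\quad u=\sqrt\tau S/\gamma,$$

and let $P_{s,t}$ be the transition kernels. Put

$$Y_0=\sigma,\qquad Y_k=(\sigma\cdot\nabla)^kb\quad(k\ge1).$$

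For $k\ge1$, the field $Y_k$ is the $k$-fold Lie bracket of $\sigma$ with the space-time drift $\partial_t+b+\sigma u$.

**Theorem.**

**(a)** At every $x\in E$ the vectors $Y_k(x)$, $k\ge0$, span $\mathbb R^5$. In particular, the weak Hörmander condition holds on all of $E$.

**(b)** For $s<t$, the kernel $P_{s,t}(x,dy)$ has a density $p_{s,t}(x,y)$ that is continuous on $E\times\mathbb R^5$ and smooth in $y$. The density and each of its $y$-derivatives are bounded for $y$ in a compact set, uniformly in $x\in E$.

**(c)** There is a probability measure $\mu=\mu P_{0,T}$ with a smooth density. With $\mu_t=\mu P_{0,t}$, there are $C,c>0$ such that

$$\|P_{s,t}(x,\cdot)-\mu_t\|_{TV}\le C(1+|x|)e^{-c(t-s)}\qquad(x\in E,\ 0\le s\le t).$$

**(d)** The chain $(X_{kT})_{k\ge0}$ and the process $\bar X_t=(t\bmod T,X_t)$ are positive Harris recurrent, with invariant probabilities $\mu$ and $\bar\mu(ds,dx)=T^{-1}ds\,\mu_s(dx)$. Every $\sigma$-finite invariant measure is a multiple of $\mu$, respectively $\bar\mu$.

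Harris recurrence means that, from every starting point, the process almost surely spends infinite time in each set of positive invariant measure.

### Earlier results

For analytic $S$, Höpfner, Löcherbach and Thieullen [1, Theorems 2–4 and Corollary 1] proved the following:

- The weak Hörmander condition holds everywhere, and continuous transition densities exist.
- The chain $(X_{kT})$ has ergodic invariant measures, and its invariant measures have continuous densities.
- Both $(X_{kT})$ and $\bar X$ have finitely many extremal invariant measures, living on disjoint Harris sets.

A unique invariant probability is ergodic, so the Theorem contains all these statements, with "finitely many" replaced by "one".

The same authors proved uniqueness and positive Harris recurrence in [3]. Holbach [4] condensed their recurrence argument, treated a larger class of systems with smooth signals, and noted that convergence is exponential. This is the simplest earlier route I know. Like [1], it takes the densities from the localized Malliavin calculus of the companion paper [2], and it uses the support theorem. There are also control-theoretic methods that avoid Malliavin calculus [5, 6, 7]. These bound the transition kernel from below, but do not give the continuity of densities asserted in [1].

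### What is new

The contribution is the proof, which has three new steps.

| Step | Earlier tools | Here |
|---|---|---|
| Bracket condition everywhere | A numerically evaluated determinant, propagated by the support theorem and the Nagano–Sussmann orbit theorem [1] | Linear independence of eight explicit functions (Lemma 2) |
| Densities | A localized Hörmander theorem via Malliavin calculus [2] | A direct Fourier estimate, by integration by parts in one real variable (Section 3) |
| Reaching a common point | Multi-stage controls towards an equilibrium and a localized support theorem [3, 4] | The intermediate value theorem (Lemma 4) |

The proof uses only standard facts about ordinary differential equations, Brownian motion and Fourier transforms, together with Banach's fixed point theorem and Lévy's 0–1 law. As a by-product it covers discontinuous signals such as pulse trains, which are outside the hypotheses of [1–4].

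Several ingredients are borrowed. The scheme "moment bound, continuous density, reachable point" is classical; see [8]. Estimating a Fourier transform on a short final time interval follows [9, 10]. Step 3 of Section 3 is an elementary Norris-type argument, based on the roughness idea of Hairer and Pillai [11]. The splitting of the noise in Step 4 is the one in Mehler's formula. Prescribing the voltage path is an idea from [1]. The final contraction argument is that of Hairer and Mattingly [12].

Throughout, $C$ and $c$ denote positive constants that may change from line to line.

## 2. Solutions and brackets

The noise is additive, so (1) makes sense as an integral equation for any continuous path $w$ in place of $W$.

**Lemma 1.** For each starting point $x\in E$ and continuous path $w$, equation (1) has a unique global solution. It stays in $E$ and, on bounded time intervals, depends continuously on $(x,w)$ in the supremum norm. Moreover,

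$$\int|y|\,P_{s,t}(x,dy)\le C+Ce^{-c(t-s)}|x|.\tag{3}$$

*Proof.* The function $X-\sigma w$ solves a locally Lipschitz ordinary differential equation, so there is a unique maximal solution. The gates stay in $[0,1]$, because $\dot G^j>0$ at $0$ and $\dot G^j<0$ at $1$. The input $\xi$ solves a linear equation.

By (2), $U=V-\xi$ satisfies $\dot U=-\kappa(G)(U+\xi)+f(G)$. Hence

$$|U_t|\le e^{-0.3(t-s)}|U_s|+C\int_s^te^{-0.3(t-r)}(1+|\xi_r|)\,dr.\tag{4}$$

So on bounded time intervals the solution is bounded, uniformly for bounded $(x,w)$. This gives global existence and, by Gronwall's lemma, continuity.

The Ornstein–Uhlenbeck process satisfies $\mathbb E|\xi_r|\le C+e^{-\tau(r-s)}|x|$. Taking expectations in (4) gives (3). ∎

**Lemma 2.** Part (a) of the Theorem holds.

*Proof.* The eight functions $1,v,\alpha_j,\beta_j$ are linearly independent. Indeed, a linear relation between them extends meromorphically to $\mathbb C$. The functions $\alpha_1,\alpha_2,\beta_3$ have poles at $10+20\pi i$, $25+20\pi i$, $30+10\pi i$ respectively, and at each of these points the other seven functions are regular. So these three do not occur in the relation. The remaining five,

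$$1,\quad v,\quad e^{-v/80},\quad e^{-v/20},\quad e^{-v/18},$$

have different orders of growth as $v\to-\infty$.

Suppose $\omega$ is orthogonal to every $Y_k(x)$. Since $\omega\perp\sigma$, we have $\omega=(\omega_0,\omega_1,\omega_2,\omega_3,-\omega_0)$, and therefore

$$\omega\cdot b=-\omega_0\big(\kappa(g)v-f(g)\big)+\sum_{j=1}^3\omega_j\big[(1-g_j)\alpha_j(v)-g_j\beta_j(v)\big].$$

This expression does not involve $\zeta$, so by assumption all its $v$-derivatives of positive order vanish at $x$. Being analytic, it is constant in $v$ for the given $g$. Linear independence gives $\omega_0\kappa(g)=0$ and $\omega_j(1-g_j)=\omega_jg_j=0$. Hence $\omega=0$. ∎

## 3. Densities

**Proposition 3.** For $\chi\in C_c^\infty(\mathbb R^5)$, $s<t$ and every $N$,

$$\sup_{x\in E}\Big|\int\chi(y)e^{i\theta\cdot y}P_{s,t}(x,dy)\Big|=O(|\theta|^{-N})\qquad(|\theta|\to\infty).$$

This implies part (b). Indeed, the integral is continuous in $x$ by Lemma 1. By Fourier inversion and dominated convergence, $\chi(y)P_{s,t}(x,dy)$ has a jointly continuous bounded density with bounded $y$-derivatives of all orders. Now take $\chi=1$ on an arbitrarily large ball.

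The idea of the proof is to set aside an independent part of the noise of size $|\theta|^{-1/2}$. The phase $\theta\cdot X_t$ is linear in that part up to a term of order one. It then suffices to show that its slope is large.

*Proof.* Choose $R\ge4|\sigma|$ such that $\chi(y)=0$ for $|y|\ge R$. By Lemma 2 and compactness, there is an integer $K$ such that

$$\max_{0\le k\le K}|\psi\cdot Y_k(x)|\ge c|\psi|\qquad(\psi\in\mathbb R^5,\ x\in E,\ |x|\le2R).\tag{5}$$

Put $M=4^{K+1}$. For large $|\theta|$, define a unit vector $\omega$ and small numbers $\varepsilon,\delta>0$ by

$$\theta=\varepsilon^{-2}\omega,\qquad\varepsilon=\delta^{M+1}.$$

Write $O(\delta^\infty)$ for a quantity that is $O(\delta^N)$ for every $N$. By the Markov property at time $t-\delta$ and a shift of time, it suffices to prove

$$\mathbb E_x\big[\chi(X_\delta)e^{i\theta\cdot X_\delta}\big]=O(\delta^\infty).\tag{6}$$

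All constants below are independent of $x,\omega,\delta$ and the driving path. They depend on $u$ only through $\sup|u|$, so the shift of time is harmless. Driving paths start at $0$, and $\|\cdot\|$ is the supremum norm on $[0,\delta]$.

**Step 1: reduction to a compactly supported drift.** On the event $\{\|W\|\le1\}$, any piece of trajectory inside $\{|y|\le3R\}$ has diameter at most $2|\sigma|+C\delta$. This is less than $R$ for small $\delta$. On this event, therefore:

- if $|x|>2R$, the trajectory cannot cross the shell $R\le|y|\le2R$, so $\chi(X_\delta)=0$;
- if $|x|\le2R$, the trajectory stays in $\{|y|<3R\}$.

The event has probability $1-O(\delta^\infty)$. So we may assume $|x|\le2R$, and modify $b$ outside $\{|y|\le3R\}$ so that $b\in C_c^\infty$. We define the $Y_k$ from the modified drift, which does not affect (5).

Let $\Phi(w)$ be the solution at time $\delta$ driven by $w$. By smooth dependence of differential equations on parameters, $\Phi$ is smooth. The derivative $\eta$ of the trajectory in a direction $h$ solves

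$$\eta_r=\int_0^rDb(X_{r'})\eta_{r'}\,dr'+\sigma h_r.\tag{7}$$

Differentiating (7) repeatedly and applying Gronwall's lemma gives

$$|D^k\Phi(w)[h_1,\dots,h_k]|\le C_k\|h_1\|\cdots\|h_k\|\qquad(k\ge1).\tag{8}$$

**Step 2: Brownian paths are good.** Put $\rho_k=\delta^{4^{K-k}}$ for $-1\le k\le K$. Thus $\rho_{k-1}=\rho_k^4$, $\rho_K=\delta$ and $\rho_{-1}=\delta^M$. Call a path $w$ *good* if

$$\rho^{2/3}\le\max_Iw-\min_Iw\le\rho^{1/3}$$

for every interval $I\subset[0,\delta]$ whose length $\rho$ is one of $\rho_0,\dots,\rho_K$.

A Brownian motion with variance parameter in $[\frac12,1]$ is good with probability $1-O(\delta^\infty)$. To see this, fix one of these lengths $\rho\le\delta$.

Each $I$ lies in an interval $[j\rho,(j+2)\rho]$. By the reflection principle and a union bound, the upper inequality fails somewhere with probability at most $C\rho^{-1}\exp(-c\rho^{-1/3})$.

Each $I$ also contains at least $\rho^{-1/3}-2$ consecutive cells of the grid of mesh $\rho^{4/3}$. The increments over these cells are independent, and each exceeds $\rho^{2/3}$ with probability at least $c$. So the lower inequality fails somewhere with probability at most $C\rho^{-4/3}\exp(-c\rho^{-1/3})$.

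**Step 3: at a good path, $\omega\cdot\Phi$ has a steep direction.** We claim that, for small $\delta$ and good $w$, there is a $C^1$ path $h$ with

$$\int_0^\delta\dot h^2=1,\qquad a:=\omega\cdot D\Phi(w)h\ge\delta^M.\tag{9}$$

Let $X$ be the trajectory driven by $w$. Solve the adjoint equation $\dot\psi=-Db(X)^{\mathsf T}\psi$ with $\psi_\delta=\omega$. Then $c\le|\psi|\le C$ and $|\dot\psi|\le C$. Put $q_k(r)=\psi_r\cdot Y_k(X_r)$. By (7), $\frac d{dr}(\psi\cdot\eta)=q_0\dot h$, so

$$\omega\cdot D\Phi(w)h=\int_0^\delta q_0\dot h.$$

It therefore suffices to show that $m_{-1}:=\|q_0\|_{L^2}\ge\delta^M$, and to take $\dot h=q_0/m_{-1}$.

Put $m_k=\|q_k\|$ for $k\ge0$. We first show that

$$m_k\le C\big(m_{k-1}/\rho_k+\rho_k^{1/3}\big)\qquad(0\le k\le K).\tag{10}$$

Fix $r\in[0,\delta]$ and an interval $I\subset[0,\delta]$ of length $\rho=\rho_k$ containing $r$. Let $\ell\in[\rho^{2/3},\rho^{1/3}]$ be the oscillation of $w$ on $I$. For $r'\in I$,

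$$X_{r'}-X_r=\sigma(w_{r'}-w_r)+O(\rho),\qquad\psi_{r'}-\psi_r=O(\rho).$$

*Case $k=0$.* Somewhere in $I$ we have $|q_0|\le m_{-1}\rho^{-1/2}$, and $q_0$ varies by $O(\rho)$ on $I$.

*Case $k=1$.* Since $\dot q_0=-q_1$, the mean value theorem gives a point of $I$ where $|q_1|\le2m_0/\rho$. Also, $q_1$ varies by $O(\rho^{1/3})$ on $I$.

*Case $k\ge2$.* Choose $r'\in I$ with $|w_{r'}-w_r|\ge\ell/2$. Since $Y_k=(\sigma\cdot\nabla)Y_{k-1}$, Taylor's formula gives

$$q_{k-1}(r')-q_{k-1}(r)=q_k(r)(w_{r'}-w_r)+O(\rho+\ell^2).$$

Hence $|q_k(r)|\le4m_{k-1}/\ell+C(\rho/\ell+\ell)\le4m_{k-1}/\rho+C\rho^{1/3}$. This proves (10).

Now suppose $m_{-1}<\delta^M$, so that $m_{-1}\le\rho_{-1}^{1/3}$. Since $\rho_{k-1}^{1/3}/\rho_k=\rho_k^{1/3}$, induction in (10) gives

$$m_k\le C\rho_k^{1/3}\le C\delta^{1/3}\qquad(0\le k\le K).$$

But (5) gives $\max_{0\le k\le K}|q_k(0)|\ge c$. For small $\delta$ this is a contradiction, and (9) follows.

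**Step 4: integration by parts in one variable.** Realize the noise as $W=A+\varepsilon B$, where $A$ and $B$ are independent Brownian motions with variance parameters $1-\varepsilon^2$ and $1$. By Step 2, it suffices to prove (6) conditionally on $A=w$, uniformly over good paths $w$.

Fix such a $w$, and take $h$ and $a$ from (9). The direction $h$ is now deterministic, and $\|h\|\le1$. Put

$$Z=\int_0^\delta\dot h\,dB,\qquad B^\perp=B-Zh.$$

Then $Z$ is standard normal. It is independent of $B^\perp$, because the pair is jointly Gaussian and $\mathbb E[ZB_r]=h_r$.

Condition also on $B^\perp$, and define for $z\in\mathbb R$

$$y(z)=\Phi(w+\varepsilon B^\perp+\varepsilon zh),\qquad\varphi(z)=\theta\cdot y(z)-az/\varepsilon.$$

The conditional expectation in (6) is

$$\int_{\mathbb R}e^{iaz/\varepsilon}H(z)\,dz,\qquad H(z)=\chi(y(z))\,e^{i\varphi(z)}\,\frac{e^{-z^2/2}}{\sqrt{2\pi}}.\tag{11}$$

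By (8), $|y^{(k)}|\le C_k\varepsilon^k$ for $k\ge1$. Since $|\theta|=\varepsilon^{-2}$, this gives $|\varphi^{(k)}|\le C_k$ for $k\ge2$. For the first derivative, the definition of $a$ and (8) give

$$|\varphi'(z)|=\varepsilon^{-1}\Big|\omega\cdot\big[D\Phi(w+\varepsilon B^\perp+\varepsilon zh)-D\Phi(w)\big]h\Big|\le C(\|B^\perp\|+|z|).$$

Consequently

$$|H^{(N)}(z)|\le C_N(1+\|B^\perp\|+|z|)^Ne^{-z^2/2}.$$

Integrate by parts $N$ times in (11). Since $\varepsilon/a\le\delta$, the integral has modulus at most $C_N\delta^N(1+\|B^\perp\|)^N$. Finally, $\|B^\perp\|\le\|B\|+|Z|$ has moments bounded uniformly in $w$ and $\delta$. This proves (6). ∎

## 4. Ergodicity

**Lemma 4.** There is $k_0$ such that, for every $k\ge k_0$ and $R>0$, the measures $P_{0,kT}(x,\cdot)$ with $x\in E$, $|x|\le R$ all dominate a common nonzero measure.

*Proof.* Put $g_j^*=\alpha_j(0)/(\alpha_j(0)+\beta_j(0))$ and $x^*=(0,g^*,0)$. Choose $y^*$ with $p_{0,T}(x^*,y^*)>0$. By part (b), there are open neighbourhoods $O$ of $x^*$ in $E$ and $O'$ of $y^*$ in $\mathbb R^5$ such that $p_{0,T}\ge c$ on $O\times O'$.

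Fix $x=(v,g,\zeta)\in E$ and $t\ge1$. For $\lambda\in\mathbb R$, prescribe the voltage

$$V_r=(1-r)^+(v+\lambda r),\qquad 0\le r\le t.$$

Solve the gate equations starting from $g$, and put

$$\xi_r=\zeta+V_r-v+\int_0^rF(V_{r'},G_{r'})\,dr'.$$

The last line of (1) then defines a continuous driving path that produces this trajectory. By (2),

$$\xi_t=\lambda\int_0^1\kappa(G_r)\,r(1-r)\,dr+O(1),$$

where the remainder is bounded uniformly in $\lambda$ and the integral is at least $0.05$. Since $\xi_t$ is continuous in $\lambda$, some $\lambda$ gives $\xi_t=0$.

Also $V=0$ on $[1,t]$, so $|G_t^j-g_j^*|\le e^{-(\alpha_j(0)+\beta_j(0))(t-1)}$. The trajectory therefore ends in $O$ once $t\ge t_0$, where $t_0$ does not depend on $x$.

For $t\ge t_0$, the driving paths that lead from $x$ into $O$ thus form a nonempty set, which is open by Lemma 1. Wiener measure charges every nonempty open set, so $P_{0,t}(x,O)>0$. By Lemma 1 and Fatou's lemma, this probability is lower semicontinuous in $x$. It therefore has a positive lower bound on $\{|x|\le R\}$. For $(k-1)T\ge t_0$, the lemma follows from

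$$P_{0,kT}(x,dy)\ge c\,P_{0,(k-1)T}(x,O)\,1_{O'}(y)\,dy.\qquad∎$$

**Proof of (c).** By (3), we can fix $k\ge k_0$ and $L\ge1$ such that $Q=P_{0,kT}$ satisfies

$$\int|y|\,Q(x,dy)\le\tfrac12|x|+L.$$

Let $\eta>0$ be the mass of the measure in Lemma 4 for $R=16L$. Put $\lambda=\eta/(12L)$ and $\|\nu\|_*=\int(1+\lambda|x|)\,|\nu|(dx)$. The probability measures with finite first moment form a complete metric space for this norm.

We show that $Q$ is a strict contraction of this space. By the Jordan decomposition and scaling, it suffices to consider mutually singular probabilities $\nu_1,\nu_2$. With $J=\int|x|\,d(\nu_1+\nu_2)$, we have $\|\nu_1-\nu_2\|_*=2+\lambda J$.

- If $J\ge8L$, then
$$\|\nu_1Q-\nu_2Q\|_*\le2+\lambda(J/2+2L)\le2+\tfrac34\lambda J.$$
- If $J<8L$, each $\nu_i$ gives mass at least $\frac12$ to $\{|x|\le16L\}$. So $\nu_1Q$ and $\nu_2Q$ dominate a common measure of mass $\eta/2$, and
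$$\|\nu_1Q-\nu_2Q\|_*\le2-\eta+6\lambda L=2-\eta/2.$$

In both cases the ratio to $2+\lambda J$ is at most a constant smaller than $1$.

Let $\mu$ be the unique fixed point. By (3), $\mu P_{0,T}$ has finite first moment. It is also fixed by $Q$, so it equals $\mu$. Thus $\mu$ has the density $\int\mu(dx)\,p_{0,T}(x,y)$, which is smooth by (b).

The family $\mu_t$ is $T$-periodic and satisfies $\mu_sP_{s,t}=\mu_t$. To obtain the convergence estimate, run the process from $(s,x)$ to the next multiple of $T$. There its first moment is at most $C(1+|x|)$, by (3). Then iterate the contraction, and use that Markov kernels do not increase total variation distance. ∎

**Proof of (d).** The measure $\bar\mu$ is invariant because $\mu_sP_{s,t}=\mu_t$ and $\mu_t$ is periodic. We treat both processes at once. Let $\pi$ be $\mu$ or $\bar\mu$. For a measurable set $\Gamma$ put, respectively,

$$N_k=1_\Gamma(X_{kT})\qquad\text{or}\qquad N_k=\frac1T\int_{kT}^{(k+1)T}1_\Gamma(\bar X_t)\,dt.$$

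By (c), $\mathbb E_zN_k\to\pi(\Gamma)$ for every starting point $z$.

*Uniqueness.* Let $\nu$ be a nonzero $\sigma$-finite invariant measure, with total mass $m\in(0,\infty]$. Then $\nu(\Gamma)=\int\mathbb E_zN_k\,\nu(dz)$, so Fatou's lemma gives $\nu(\Gamma)\ge m\,\pi(\Gamma)$. Taking $\Gamma$ with $\nu(\Gamma)<\infty$ and $\pi(\Gamma)>0$ shows that $m<\infty$. The measures $\nu\ge m\pi$ have the same total mass, so they are equal.

*Recurrence.* Let $\pi(\Gamma)>0$ and $D=\{\sum_kN_k=\infty\}$. We have $0\le N_k\le1$, and $N_k\to0$ outside $D$. Hence

$$\mathbb P_z(D)\ge\lim_k\mathbb E_zN_k=\pi(\Gamma)\qquad\text{for every }z.$$

By the Markov property, $\mathbb P_z(D\mid\mathcal F_{kT})\ge\pi(\Gamma)$ for all $k$, where $(\mathcal F_t)$ is the natural filtration. By Lévy's 0–1 law, the left side tends to $1_D$ almost surely. Therefore $\mathbb P_z(D)=1$. ∎
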